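\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\oo}{\otimes}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title{On the singularities of Thom--Boardman varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the closures of the Thom--Boardman strata $\Sigma^I$ in the space of jets of maps $(\C^n,0)\to(\C^p,0)$. For all $n,p$ and all symbols $I$ of any length, we determine when the closure is normal, and show that it then has rational singularities. For symbols of length two, we also determine when it is Cohen--Macaulay. This completes the study of these properties for second order strata, which Fukui and Weyman carried out for two families of symbols. As an application, we decide which Morin loci $A_k$ have rational singularities.
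\end{abstract}

\maketitle

\section{Introduction}

Let $J^k(n,p)$ be the vector space of $k$-jets of holomorphic maps $(\C^n,0)\to(\C^p,0)$. It is partitioned into the Thom--Boardman strata $\Sigma^I$, indexed by symbols $I=(i_1,\dots,i_k)$ \cite{Boa}. For a generic map, $i_1$ is the dimension of the kernel of the differential, $i_2$ is the same invariant for the restriction of the map to its $\Sigma^{i_1}$-locus, and so on. We call the closure $\ol{\Sigma^I}$, with its reduced structure, a \emph{Thom--Boardman variety}. Throughout we assume that
\begin{equation}\label{eq:symbol}
n\geq i_1\geq\dots\geq i_k\geq 1 \quad\mbox{and}\quad i_1>n-p .
\end{equation}
Such strata are non-empty. Nothing is lost by this assumption: trailing zeros only multiply the closure by an affine space, and the remaining strata are open or empty.

For $k=1$ we get the determinantal varieties, which are normal and Cohen--Macaulay with rational singularities. Whether these properties persist for $k\geq 2$ matters in enumerative questions. The Cohen--Macaulay property allows one to count the $\Sigma^I$-points in a generic deformation of a germ by the length of a local algebra \cite{FNS}. Rational singularities ensure that the class of the structure sheaf, which is a $K$-theoretic Thom polynomial \cite{RS}, can be computed on a resolution.

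Fukui and Weyman studied the Cohen--Macaulay property of Morin's Jacobian ideals in \cite{FW1}. In \cite{FW2} they turned to the varieties $\ol{\Sigma^{i,j}}$ themselves, and investigated normality and rational singularities in the two families $i=n-p+1$ and $i=j=1$. Kolokolnikova \cite{Kol} considered the question of whether the Morin loci $A_k$ have rational singularities, and showed that this fails in general for $A_2=\Sigma^{1,1}$.

In this paper, we settle the questions of normality and rational singularities for every symbol.

\begin{theorem}\label{thm:normal}
The variety $\ol{\Sigma^I}\subset J^k(n,p)$ is normal if and only if one of the following holds:
\begin{enumerate}
\item $i_1=\dots=i_{k-1}=n$ (this includes the case $k=1$);
\item $I=(n-p+1,1)$ and $0\leq n-p\leq 2$;
\item $I=(1,1)$ and $n=2$.
\end{enumerate}
In these cases it has rational singularities.
\end{theorem}

Thus, for $k\geq 3$ the closure is normal only when all terms of degree less than $k$ vanish on it. In order two, we also obtain the full answer for the Cohen--Macaulay property.

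\begin{theorem}\label{thm:cm}
The variety $\ol{\Sigma^{i,j}}\subset J^2(n,p)$ is Cohen--Macaulay if and only if it is normal, or $(i,j)=(2,2)$ and $n=p+1$.
\end{theorem}

We do not decide the Cohen--Macaulay property of the non-normal varieties with $k\geq3$.

Case (1) of Theorem \ref{thm:normal} is an instance of Kempf's theorem on collapsing \cite{Kem}. The other positive cases of both theorems lie in the two families of \cite{FW2}. Our treatment of these in Section \ref{sec:families} uses the same tools as that work, namely Ronga's desingularization \cite{Ron} and Bott's theorem, and overlaps with it. The main new point is that the lists are complete. For $k\geq 3$ we prove this without a desingularization. After reducing to a few minimal symbols, we exhibit rational maps that would be regular on a normal variety, and check along explicit arcs that they are not.

\section{Preliminaries}

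We work over $\C$. We put $V=\C^n$ and $W=\C^p$, and let $\fm$ be the maximal ideal of the ring of holomorphic germs at $0\in V$. Thus $J^k(n,p)=(\fm/\fm^{k+1})\oo W$. The homogeneous part of degree $t$ of a jet $f$ is denoted by $f^{(t)}$. It is convenient to encode $I$ by the numbers $r_t=n-i_t$, so that (\ref{eq:symbol}) reads
\[0\leq r_1\leq\dots\leq r_k<n,\qquad r_1<p.\]
We write $X_r(n,p)=\ol{\Sigma^I}$, or simply $X$.

\subsection{Boardman symbols}

The rank of an ideal $\fb\subset\fm$ is $\rk\fb=\dim(\fb+\fm^2)/\fm^2$. The ideal $\delta\fb$ is generated by $\fb$ and the Jacobian minors of size $\rk \fb+1$ of elements of $\fb$. If $\rk\fb=e$ and $\fb$ contains the coordinates $x_1,\dots,x_e$, then $\delta\fb$ is generated by $\fb$ and the $\partial_l\fb$ with $l>e$. Let $(f)$ be the ideal generated by the components of $f$. Then (see \cite{Boa}, \cite{Mat})
\[f\in\Sigma^I\quad\Longleftrightarrow\quad \rk\delta^{t-1}(f)=r_t \ \mbox{ for } t=1,\dots,k .\]
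For a system of local coordinates $x_1,\dots,x_n$, we put
\[\fa_r=\sum_{t=1}^k(x_1,\dots,x_{r_t})^t+\fm^{k+1}.\]
The following description goes back to Mather \cite{Mat}.

\begin{lemma}\label{lem:form}
Every $f\in\Sigma^I$ lies in $\fa_r\oo W$ for some coordinates, and a general jet in $\fa_r\oo W$ lies in $\Sigma^I$. Hence $X$ is the closure of the union of the spaces $\fa_r\oo W$ over all coordinate systems, and it is irreducible.
\end{lemma}

\begin{proof}
Given $f\in \Sigma^I$, choose coordinates with $x_1,\dots,x_{r_t}\in\delta^{t-1}(f)$ for all $t$. A monomial $x_{l_1}\cdots x_{l_t}$ with $l_1\leq\dots\leq l_t$ and $t\leq k$ lies outside $\fa_r$ precisely when $l_u>r_u$ for all $u$. Suppose such a monomial occurs in a component $g$ of $f$. Then the linear part of $\partial_{l_{t-1}}\cdots\partial_{l_1}g\in\delta^{t-1}(f)$ involves $x_{l_t}$, which contradicts $\rk\delta^{t-1}(f)=r_t$.

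Conversely, if $\fb\subset\fa_r$ has rank $r_1$, then $\delta\fb\subset\delta\fa_r\subset\fa_{(r_2,\dots,r_k)}$. So for $f\in\fa_r\oo W$, once the first $t-1$ ranks equal $r_1,\dots,r_{t-1}$, the next one is at most $r_t$, and equality is an open condition. Hence $\Sigma^I$ meets $\fa_r\oo W$ in an open set. This set is non-empty by the first part.
\end{proof}

If $r=(0,\dots,0,r_k)$, then $X$ is the union of the spaces $S^kA\oo W$ with $A\in\Gr(r_k,V^*)$. This is a birational collapsing of a completely reducible homogeneous bundle. By \cite{Kem}, the image of such a collapsing is normal with rational singularities. This gives case (1) of Theorem \ref{thm:normal}.

\subsection{Reductions}

Part (b) below transfers singularities through direct summands. The same device is used for higher rank varieties in \cite[Section 4.3]{Lor}.

\begin{lemma}\label{lem:reduce}
\begin{itemize}
\item[(a)] Let $r_1\geq1$. The open set $\partial_1f_1(0)\neq0$ in $X_r(n,p)$ is the product of a smooth variety with $X_{(r_1-1,\dots,r_k-1)}(n-1,p-1)$.
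\item[(b)] Let $r_1<n'\leq n$ and $r_1<p'\leq p$, and let $r'$ consist of the terms of $r$ that are smaller than $n'$. If $X_r(n,p)$ is normal, then so is $X_{r'}(n',p')$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), express $f_2,\dots,f_p$ in the coordinates $f_1,x_2,\dots,x_n$. The symbol of $f$ is that of the restriction of $(f_2,\dots,f_p)$ to $f_1=0$. The jet $f_1$ and the remaining coefficients are unconstrained.

For (b), consider the projection $\rho\colon J^k(n,p)\to J^k(n',p')\subset J^k(n,p)$ that sets the extra variables and components to zero. It is a limit of linear changes of coordinates in $V$ and $W$. Hence it retracts $X$ onto the closed subvariety $\rho(X)$. For a general coordinate system, $\fa_r$ restricts on $\C^{n'}$ to $\fa_{r'}$. By Lemma \ref{lem:form}, $\rho(X)$ is the product of $X_{r'}(n',p')$ with an affine space. Finally, if $g=g_1/g_2$ is a rational function on $\rho(X)$, then
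\begin{equation}\label{eq:retract}
\rho^*g\in\C[X]\ \Longrightarrow\ g\in\C[\rho(X)],
\end{equation}
as we see by restricting the equality $\rho^*g_1=\rho^*g\cdot\rho^*g_2$ to $\rho(X)$. So normality passes to $\rho(X)$.
\end{proof}

\subsection{Limits of rational maps}

Let $\varphi$ be a rational map from $X$ to a projective variety. For $f\in X$, we denote by $\Lambda(f)$ the fiber over $f$ of the closure $\Gamma$ of the graph of $\varphi$. This is the set of limit values of $\varphi$ at $f$.

\begin{lemma}\label{lem:limit}
\begin{itemize}
\item[(a)] Assume that $X$ is normal and $\Lambda(f)$ is finite. Then $\varphi$ is regular at $f$, so $\Lambda(f)$ is a point. In particular, let $f_\tau,f'_\tau$ be holomorphic arcs in $X$ centered at $f$, and take $\varphi_\tau\in\Lambda(f_\tau)$ and $\varphi'_\tau\in\Lambda(f'_\tau)$. If $f_\tau\equiv f'_\tau$ modulo $\tau^N$, then $\varphi_\tau\equiv\varphi'_\tau$ modulo $\tau^N$.
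\item[(b)] Assume that $X$ is Cohen--Macaulay, and that $\Lambda(g)$ is a point for all $g$ outside a closed subset $S$ of codimension at least two. Then $\Lambda(f)$ is connected for every $f$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the map $\Gamma\to X$ is finite and birational over a neighborhood of $f$, hence an isomorphism there.

For (b), take the Stein factorization $\Gamma\to X'\to X$. The points of $X'$ over $f$ correspond to the connected components of $\Lambda(f)$. The analytic germ $(X,f)$ is the union of the images of the germs of $X'$ at these points. These images have full dimension, and any two meet only inside $S$. A Cohen--Macaulay local ring is connected in codimension one \cite{Har}, so there is only one such point.
\end{proof}

\subsection{Ronga's desingularization}\label{sec:ronga}

For a symbol $I=(i,j)$ we put
\[d=n-i,\qquad c=p-d\geq 1,\qquad s=i-j .\]
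The case $d=0$ was settled above, so let $d\geq1$. We write a $2$-jet as $(a,b)$, with $a\colon V\to W$ linear and $b\colon V\times V\to W$ symmetric bilinear. Consider the triples of subspaces $J\subset K\subset V$ and $L\subset W$ of dimensions $j,i,d$, and the vector bundle over this flag variety
\[Z=\{(J,K,L,a,b)\mid a(K)=0,\ \ a(V)\subset L,\ \ b(J,K)\subset L\}.\]
The projection $\pi\colon Z\to X$ is a resolution of singularities \cite{Ron}. Thus $\tilde R=H^0(Z,\mc O_Z)$ is the normalization of $R=\C[X]$. Let $E\subset Z$ be the irreducible divisor $\rk a<d$. Outside $\pi(E)$, the spaces $K$ and $L$ are determined by $a$.

\begin{lemma}\label{lem:r1}
The variety $X\setminus\pi(E)$ is normal. Assume that the fiber of $\pi$ over a general point of $\pi(E)$ has positive dimension or is a reduced point. Then $X$ is regular in codimension one, and so it is not Cohen--Macaulay unless it is normal.
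\end{lemma}

\begin{proof}
The first claim reduces to $d=0$ by Lemma \ref{lem:reduce}(a). If the general fiber has positive dimension, then $\pi(E)$ has codimension at least two. If it is a reduced point, then $\pi$ is an isomorphism over a neighborhood of a general point of $\pi(E)$. The last claim is Serre's criterion.
\end{proof}

We compute cohomology as in \cite[Chapters 4--6]{Wey}. Let $T$ be the total space of the bundle $\Hom(V/K,L)\oplus(S^2V^*\oo W)$ on $\Gr(i,V)\times\Gr(d,W)$, and put $C=W/L$. By Cauchy's formula,
\[H^\bullet(T,S_\kappa K\oo S_\nu C^*)=\C[b]\oo\bigoplus_\mu H^\bullet(S_\mu(V/K)\oo S_\kappa K)\oo H^\bullet(S_\mu L^*\oo S_\nu C^*),\]
where $\mu$ runs over the partitions with at most $d$ parts. The set $M=\{\mu_e+d-e\}_{e=1}^d$ then runs over all $d$-element subsets of $\mathbb Z_{\geq0}$. Let $N$ be the multiset of the non-negative numbers among the $\kappa_e-e$ and the $\nu_e-e$. By Bott's theorem, the term of $M$ vanishes if $M$ meets $N$. Otherwise, it is non-zero exactly in degree
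\begin{equation}\label{eq:bott}
\#\{(x,y)\in M\times N\mid x<y\}.
\end{equation}

In particular, $\mc O_T$ has no higher cohomology. Its sections form the coordinate ring of the variety $\rk a\leq d$. Let $Z'\subset T$ be the image of $Z$, with ideal sheaf $\mc I$. When $Z'$ has rational singularities, we obtain
\begin{equation}\label{eq:ideal}
\tilde R/R\cong H^1(T,\mc I),\qquad H^q(Z,\mc O_Z)\cong H^{q+1}(T,\mc I)\ \mbox{ for } q>0.
\end{equation}

\section{Main results}

In Sections \ref{sec:families} and \ref{sec:second} we keep the notation of Section \ref{sec:ronga}; in particular, $d\geq 1$. By Lemma \ref{lem:reduce}(a), for fixed $(i,j,c)$ a failure of normality or of the Cohen--Macaulay property persists when $d$ increases. By Lemma \ref{lem:reduce}(b), a failure of normality also persists when $c$ increases.

\subsection{Three families via Koszul complexes}\label{sec:families}

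\begin{proposition}\label{prop:families}
\begin{enumerate}
\item Let $c=j=1$. Then $X$ has rational singularities if $i\leq3$, and is not normal if $i\geq4$.
\item Let $i=j=1$ and $c\geq2$. Then $X$ has rational singularities if $d=1$, and is not normal if $d\geq2$.
\item Let $i=j=2$ and $c=1$. Then $X$ is Cohen--Macaulay and not normal.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), $Z'$ is the hypersurface where the form $S^2K\to C$ induced by $b$ is degenerate. Locally it is the product of a smooth variety with a generic symmetric determinantal hypersurface, so it has rational singularities. We have $\mc I=(\det K)^2\oo C^{-i}$. For $i=1,2,3$, the multiset $N$ is $\{0,1\}$, $\{0,1,1\}$, $\{0,1,2\}$, respectively. So $\mc I$ has no higher cohomology. For $i\geq4$ we have $N=\{0,1,i-1\}$, and when $d=1$ the set $M=\{2\}$ gives $H^1(\mc I)\neq0$. We conclude by (\ref{eq:ideal}).

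In (2) and (3), $Z'=Z$ is the zero scheme of a regular section of $S^2K^*\oo C$. Hence $\mc I$ is resolved by the bundles $\mc E_t=\bigwedge^t(S^2K\oo C^*)$ with $t\geq1$.

In (2), the bundle $\mc E_t=K^{2t}\oo\bigwedge^tC^*$ has $N=\{0,2t-1\}$. So $\mc E_1$ has no higher cohomology. If $d=1$, then $H^q(\mc E_t)=0$ for all $q\geq2$ and all $t$, and therefore $\mc I$ has no higher cohomology. If $d=c=2$, then $M=\{1,2\}$ gives $H^1(\mc I)\cong H^2(\mc E_2)\neq0$.

In (3), we have
\[\mc E_1=S^2K\oo C^{-1},\qquad \mc E_2=S_{(3,1)}K\oo C^{-2},\qquad \mc E_3=S_{(3,3)}K\oo C^{-3},\]
with $N=\{0,1\}$, $\{1,2\}$, $\{1,2,2\}$, respectively. The only non-zero higher cohomology groups are $P_t=H^t(T,\mc E_t)$ for $t=2,3$, and they come from the sets $M$ containing $0$. By (\ref{eq:ideal}), the ring $\tilde R$ has rational singularities, and there is an exact sequence
\[0\to P_2\to\tilde R/R\to P_3\to0 .\]
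So $X$ is not normal. As $\tilde R$ is Cohen--Macaulay, it remains to show that $P_2$ and $P_3$ are Cohen--Macaulay of dimension $\dim X-1$.

Let $T_0\subset T$ be the divisor where $a\colon V/K\to L$ has zero determinant. Restriction to $T_0$ keeps exactly the terms with $0\in M$, so $\mathbf R\Gamma(T_0,\mc E_t)=P_t[-t]$ for $t=2,3$. We have $\omega_T=(\det K)^2\oo C^{-1}$ and $\mc O(T_0)=\det K\oo C^{-1}$. Therefore
\[\mc E_2^*\oo\omega_{T_0}=S^2K,\qquad \mc E_3^*\oo\omega_{T_0}=C .\]
By (\ref{eq:bott}), the cohomology of these bundles on $T_0$ is concentrated in degree $1$ and degree $0$, respectively. By Grothendieck duality for the proper map $T_0\to J^2(n,p)$, each $P_t$ is Cohen--Macaulay of dimension $\dim T_0-3=\dim X-1$.
\end{proof}

\subsection{The other strata of order two}\label{sec:second}

When $d=1$, the space $K$ is a hyperplane, $L$ is a line, and $E$ is given by $a=0$. The fiber of $\pi$ over $(0,b)$ is the scheme
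\[F_b=\{(J,K,L)\mid b(J,K)\subset L\}.\]
For $\ell\in W^*$, we view $\ell b$ as a quadratic form on $V$.

\begin{remark}\label{rem:quadric}
Let $d=1$, so that $n=s+j+1$. A quadratic form $q$ with $q(J,K)=0$ has rank at most $s+2$, with equality in general. Conversely, let $q$ have rank $s+2$. Each isotropic line $J/\ker q$ in $V/\ker q$ gives such a pair, with $K$ the orthogonal of $J$. These pairs form a family of dimension $s$. In particular, if $c=1$ and $s\geq1$, then the general fiber over $\pi(E)$ has positive dimension.
\end{remark}

\begin{proposition}\label{prop:j2}
If $j\geq2$ and $(i,j,c)\neq(2,2,1)$, then $X$ is neither normal nor Cohen--Macaulay.
\end{proposition}

\begin{proof}
We can assume that $d=1$. Let $\varphi$ be the rational map $(a,b)\mapsto a(V)$. Then $\Lambda(0,b)$ is the set of lines $L$ that occur in $F_b$. Since $n\geq s+3$, we can take
\[b=\Big(\sum_{l=1}^{s+3}x_l^2,\ \sum_{l=1}^{s+3}l\,x_l^2,\ 0,\dots,0\Big).\]
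By Remark \ref{rem:quadric}, a line $L$ occurs precisely when the forms $\ell b$ with $\ell\in L^\perp$ span one of the $s+3$ members of this pencil that have rank $s+2$. So $\Lambda(0,b)$ consists of $s+3$ points, and $X$ is not normal by Lemma \ref{lem:limit}(a).

By Lemma \ref{lem:limit}(b), it remains to see that $L$ is unique outside a subset of codimension two. For $c=1$ and $s\geq1$, this follows from Remark \ref{rem:quadric}. In the other cases $j\geq3$ or $c\geq2$, and we prove uniqueness over a general point of $\pi(E)$.

Fix $(J,K,L)$ with $L=\C w$, and take $b$ general with $b(J,K)\subset L$. On the affine space $\{\ell\mid\ell(w)=1\}\cong\C^c$ we can write
\[\ell b=q+t_1q_1+\dots+t_cq_c,\]
where $q$ is a general form, and the $q_e$ are general forms with $q_e(J,K)=0$. A second line $L'$ would give an affine hyperplane in $\C^c$ on which $\ell b$ has corank at least $j-1$. By the transversality of a general translate \cite{Kle}, the locus of corank at least two has codimension three in $\C^c$ or is empty. This settles $j\geq3$.

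Let $j=2$ and $c\geq2$. It is enough to show that $D(t)=\det(q+\sum t_eq_e)$ is irreducible of degree $s+2\geq 2$. Its degree is at most $n-1=s+2$, since the forms $\sum t_eq_e$ are degenerate. So we may set $t_3=\dots=t_c=0$. The affine curve $D=0$ is then smooth, again by \cite{Kle}. Moreover, the part of $D$ of degree $s+2$ is non-zero and squarefree. Indeed, this is an open condition, and it suffices to give one example. Take coordinates $x,u_1,\dots,u_s,y_1,y_2$ with $K=\{x=0\}$ and $J=\{x=u=0\}$, and put
\[q=y_1^2+y_2^2,\qquad q_e=2xy_e+\sum_l l^{e-1}u_l^2\quad(e=1,2).\]
Then $D=-(t_1^2+t_2^2)\prod_l(t_1+lt_2)$. Hence, for general data the projective closure of the curve is smooth of degree $s+2$, and so it is irreducible.
\end{proof}

\begin{proposition}\label{prop:j1}
If $j=1$ and $i,c\geq2$, then $X$ is neither normal nor Cohen--Macaulay.
\end{proposition}

\begin{proof}
We can assume that $d=1$, so $n=i+1$ and $p=c+1$. Write $J=\C v$. At a point of $F_b$, the map $b_v=b(v,-)\colon V\to W$ has rank at most two. If its rank is two and $b(v,v)\neq0$, then $v$ determines
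\begin{equation}\label{eq:KL}
L=\C\, b(v,v),\qquad K=b_v^{-1}(L).
\end{equation}
We grade $R$ and $\tilde R$ by the degree in $a$. Then $\tilde R_t=H^0(E,\mc H^t)$, where $\mc H=(V/K)\oo L^*$.

\smallskip
\emph{Case 1: $c=2$.} A general $b\in S^2V^*\oo W$ is a net of quadrics, whose discriminant $\Delta\subset\PP(W^*)$ is a smooth plane curve of degree $n$. For $\ell\in\Delta$, smoothness says that the kernel of $\ell b$ is a line $\C v$ with $b(v,v)\neq0$. The map $b_v$ has rank two, as $\Delta$ contains no line. So (\ref{eq:KL}) defines a bijective morphism $\Delta\to F_b$. It is an isomorphism, since $F_b$ is smooth by generic smoothness.

The adjugate matrix of $\ell b$ shows that $J^{-2}\cong\mc O_\Delta(n-1)$, so $\deg J=-n(n-1)/2$. We have $L\cong J^2$ and $J\oo V/K\cong(\ker\ell)/L$, and the bundle $\ker\ell$ has degree $-n$. Hence $\deg\mc H=5n(n-1)/2-n$. By Riemann--Roch,
\[h^0(F_b,\mc H)\geq \deg\mc H-n(n-3)/2=2n(n-1)>3n .\]
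Thus $\tilde R_1$ has rank greater than $3n$ over $\C[b]$, while $R_1$ is generated by the $3n$ entries of $a$. So $R_1\neq\tilde R_1$, and $X$ is not Cohen--Macaulay by Lemma \ref{lem:r1}. By (\ref{eq:retract}), we also get
\begin{equation}\label{eq:degone}
R_1\neq\tilde R_1\quad\mbox{for all } c\geq2 .
\end{equation}
In particular, $X$ is never normal.

\smallskip
\emph{Case 2: $c\geq3$ and $i\geq3$.} Fix $(J,K,L)$ and take $b$ general with $b(v,K)\subset L$. By Lemma \ref{lem:r1} and (\ref{eq:KL}), it is enough to show that the scheme $\{\rk b_u\leq2\}\subset\PP(V)$ is the reduced point $v$.

For $u\notin K$, the map $b_u$ is arbitrary as $b$ varies. The rank condition then has codimension $(i-1)(c-1)>i=\dim\PP(V)$. For $u\in K\setminus J$, the only constraint is $b_u(v)\in L$. The rank condition has codimension $(i-1)(c-1)$ where $b_u(v)\neq0$, and $1+(i-2)(c-1)$ where $b_u(v)=0$. Both numbers exceed $i-1=\dim\PP(K)$. So $v$ is the only point.

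The tangent space at $v$ consists of the $u\in V/J$ with $b(u,\ker b_v)\subset b_v(V)$. Modulo $b_v(V)$, the form $b$ induces $c-1\geq2$ general quadratic forms on $V/J$, and $\ker b_v$ maps onto a hyperplane of $V/J$. The lines orthogonal to this hyperplane for two general forms are distinct. So the tangent space is zero.

\smallskip
\emph{Case 3: $c\geq3$ and $i=2$.} Now $n=3$, and we view $b$ as a linear map $S^2V\to W$. A pair $(\C v,K)$ occurs in $F_b$ precisely when $\ker b$ contains a non-zero product $vv'$ with $v'\in K$.

Suppose that $\ker b$ is a general pencil. In a suitable basis of $V$, its reducible members are three tensors $vv'$ of rank two, supported on the three coordinate planes. For each of these planes $K$, the vectors $b(v,v)$ and $b(v',v')$ are independent, because $\ker b\cap S^2K$ is a line. Hence $F_b$ has six points, two over each of three planes $K$, and the six lines $K^\perp\oo L\subset V^*\oo W$ are linearly independent.

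Let $c\geq4$. At a general point of $\pi(E)$, the kernel of $b$ is spanned by one tensor of rank two, so $K$ is unique. We have just seen points where $K$ takes exactly three values. By Lemma \ref{lem:limit}(b) for $\varphi=\ker a$, the variety $X$ is not Cohen--Macaulay.

Let $c=3$. Then $\ker b$ is a general pencil for general $b\in S^2V^*\oo W$, and the six points are reduced by generic smoothness. Their independence shows that $\tilde R_t/R_t$ is a torsion $\C[b]$-module for every $t\geq1$. The $R$-module $\tilde R_{>0}/R_{>0}$ is therefore supported on a proper closed subset of the irreducible divisor $a=0$. It is non-zero by (\ref{eq:degone}). So some element of $\tilde R\setminus R$ is regular on $X$ outside codimension two, and $X$ is not Cohen--Macaulay.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cm}, and of Theorem \ref{thm:normal} for $k=2$]
Note that $c=1$ means $i=n-p+1$. Propositions \ref{prop:families}, \ref{prop:j2} and \ref{prop:j1} cover all cases with $d\geq1$. It only remains to see that the non-normal varieties in Proposition \ref{prop:families}(1) and (2) are not Cohen--Macaulay. We apply Lemma \ref{lem:r1}. In (1) we can take $d=1$ and use Remark \ref{rem:quadric}. In (2), if $\rk a<d$ then $\dim\ker a\geq2$. Every line $K\subset\ker a$ occurs in the fiber, since $\dim(a(V)+b(K,K))\leq d$. So the fibers over $\pi(E)$ have positive dimension.
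\end{proof}

\subsection{Strata of higher order}

We treat three minimal cases, starting with jets of functions.

\begin{proposition}\label{prop:functions}
Let $2\leq m<k$, $h\geq1$ and $s\geq0$. Assume that $r_t=0$ for $t<m$, that $r_m=h$, and that $r_t=h+s$ for $t>m$. Then $X_r(h+s+1,1)$ is not normal.
\end{proposition}

\begin{proof}
For $f\in\Sigma^I$, let $\varphi(f)=A\in\Gr(h,V^*)$ be the space of linear parts of $\delta^{m-1}(f)$. If $f\in\fa_r$, then $A$ is spanned by the linear parts of $x_1,\dots,x_h$. By Lemma \ref{lem:form}, this span belongs to $\Lambda(f)$ for every $f\in\fa_r$, whether or not $f\in\Sigma^I$. Let $v\neq0$ be a vector annihilated by the linear parts of $x_1,\dots,x_{h+s}$. Then $f^{(m+1)}\in S^{m-1}A\cdot S^2V^*+S^{m+1}(v^\perp)$, and hence
\begin{equation}\label{eq:closed}
f^{(m)}\in S^mA,\qquad A\subset v^\perp,\qquad \partial_vf^{(m+1)}\in S^{m-1}A\cdot V^* .
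\end{equation}
These conditions on $(f,A,[v])$ are closed. So for any $f\in X$ and $A\in\Lambda(f)$, they hold for some $v\neq 0$.

Name the linear coordinates $u_1,\dots,u_{h-1},x,y$, followed by $z,t_1,\dots,t_{s-1}$ if $s\geq1$. Consider $f=\sum u_l^m+g$, where
\[g=x^{m+1}\ \mbox{ if } s=0,\qquad g=x^{m}z+x^{m-1}y^2+\sum t_l^{m+1}\ \mbox{ if } s\geq1 .\]
Put $x_\tau=x+\tau y$, and $y_\tau=y-\frac m2\tau z$ when $s\geq 1$. Define $f_\tau=\sum u_l^m+g_\tau$ by
\[g_\tau=\begin{cases}x_\tau^m\,(x-m\tau y)&\mbox{if } s=0,\\[2pt]
x_\tau^mz+x_\tau^{m-1}y_\tau^2-(m-1)\tau\, x_\tau^{m-2}y_\tau^3+\sum t_l^{m+1}&\mbox{if } s\geq1.\end{cases}\]
Then $f_\tau$ lies in $(u,x_\tau)^m$ if $s=0$, and in $(u,x_\tau)^m+(u,x_\tau,y_\tau,t)^{m+1}$ if $s\geq 1$. So $f_\tau\in X$ and $\langle u,x_\tau\rangle\in\Lambda(f_\tau)$. We have $f_\tau\equiv f$ modulo $\tau^2$, whereas $\langle u,x_\tau\rangle$ moves to first order. By Lemma \ref{lem:limit}(a), it is enough to show that $\Lambda(f)$ is finite.

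By (\ref{eq:closed}), any $A\in\Lambda(f)$ has the form $\langle u,\xi\rangle$, with $\xi$ a linear form in the variables other than $u$. Moreover, there is a non-zero vector $v$ in these variables such that $\xi(v)=0$ and $\xi^{m-1}$ divides $\partial_vg$. We consider $\xi$ and $v$ up to scalars.

Let $s=0$, so $\partial_vg=(m+1)x(v)x^m$. If $x(v)\neq0$ then $\xi=x$, which contradicts $\xi(v)=0$. So $x(v)=0$, and $\xi=x$ as there are only two variables.

Let $s\geq1$, and let $\alpha,\beta,\gamma,v_l$ be the components of $v$ along $x,y,z,t_l$. The non-zero form
\[\partial_vg=x^{m-2}\big(m\alpha\, xz+(m-1)\alpha\, y^2+2\beta\, xy+\gamma\, x^2\big)+(m+1)\sum v_lt_l^m\]
is $\xi^{m-1}$ times a linear form. If $\alpha\neq0$, the quadric in parentheses is irreducible, and setting $t=0$ gives a contradiction. So $\alpha=0$.

If all $v_l$ vanish, then $\xi$ is $x$ or $2\beta y+\gamma x$. The latter takes the value $2\beta^2$ on $v$, so in both cases $\xi=x$. Suppose that some $v_l\neq0$. Since $\partial_vg$ is a polynomial in two linear forms, $\beta=0$ and at most two of the numbers $\gamma,v_l$ are non-zero. Evaluating $\partial_vg$ at $v$ gives $\sum v_l^{m+1}=0$. So exactly two of the $v_l$ are non-zero, and $\gamma=0$. This leaves finitely many $v$, each with finitely many $\xi$.
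\end{proof}

The next argument uses the classical adjacency of the singularities $I_{2,k-1}$ and $A_k$.

\begin{proposition}\label{prop:plane}
If $k\geq3$ and $r=(1,\dots,1)$, then $X_r(2,2)$ is not normal.
\end{proposition}

\begin{proof}
Write $a=f^{(1)}$, and let $b$ be the bilinear form of $f^{(2)}$. We take $\varphi(f)=\ker a$. For $f\in\Sigma^I$, Lemma \ref{lem:form} gives a curve $vt+v't^2+\cdots$ with $v\neq 0$, along which $f$ vanishes modulo $t^4$. Hence
\[a(v)=0,\qquad b(v,v)=-a(v'),\qquad 2b(v,v')+f^{(3)}(v)\in a(V).\]
Complete $v$ to a basis $v,e$ of $V$. Expressing $v'$ in this basis, we deduce that
\[2\,b(v,v)\wedge b(v,e)=a(e)\wedge f^{(3)}(v).\]
This identity holds for all $e\in V$ and passes to the closure of the graph of $\varphi$. So if $a=0$, every point of $\Lambda(f)$ is a zero of the Jacobian determinant of $f^{(2)}$. This determinant is non-zero for $f=(xy,\ x^2+y^{k-1})$.

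Put $\sigma=\tau^2$ and $\beta=\pm\tau^{k-1}$, and consider the two polynomial arcs centered at $f$
\[f^\pm_\tau=(F,G)=\Big(xy-\sigma x+\beta y,\ \ x^2-(k-1)\beta x+y\,\frac{y^k-k\sigma^{k-1}y+(k-1)\sigma^k}{(y-\sigma)^2}\Big).\]
For $\tau\neq0$, the curve $F=0$ is given by $x=\beta y/(\sigma-y)$, and on it $G=y^{k+1}/(y-\sigma)^2$. So both arcs lie in $X$, and $\Lambda(f)$ is finite by the previous paragraph. The arcs agree modulo $\tau^{k-1}$. The corresponding kernels $[\pm\tau^{k-3}:1]$ do not, and we conclude by Lemma \ref{lem:limit}(a).
\end{proof}

\begin{proposition}\label{prop:d5}
The variety $X_{(1,1,2)}(3,2)$ is not normal.
\end{proposition}

\begin{proof}
Let $\varphi(f)$ be the image line $L$ of $f^{(1)}$, and let $\ell$ span $L^\perp$. For $f\in\Sigma^I$, we have $\ell f\in x_1\fm+\fm^3$ in suitable coordinates. So the ternary quadric $\ell f^{(2)}$ is degenerate, and this persists for all $f\in X$ and $L\in\Lambda(f)$.

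Put $x_\tau=x-\tau z$ and
\[F=\tau^2x_\tau+xy+z^2,\qquad G=x_\tau(z-\tau y)-y^2z,\qquad f_\tau=(F,\ G+\tau F).\]
For $\tau\neq0$, on the smooth surface $F=0$ we have $x_\tau=-z(z+\tau y)/(\tau^2+y)$. There $G\equiv-z^3/\tau^2$ modulo $\fm^4$. So $F,G\in(F)+(F,z)^3+\fm^4$, and $f_\tau\in X$. Modulo $\tau^2$, the arc is congruent to
\[f=(xy+z^2,\ xz-y^2z).\]
The set $\Lambda(f)$ is finite, since the pencil $f^{(2)}$ has a non-degenerate member. But $\varphi(f_\tau)=[1:\tau]$ moves to first order, and we conclude by Lemma \ref{lem:limit}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal} for $k\geq3$]
Assume that $X$ is normal. We must show that $r_{k-1}=0$.

Suppose first that $r_{k-1}>r_1$. By Lemma \ref{lem:reduce}(a), we can assume that $r_1=0$. Let $m$ be the first index with $r_m>0$, so $2\leq m<k$. Lemma \ref{lem:reduce}(b) with $n'=r_{m+1}+1$ and $p'=1$ now contradicts Proposition \ref{prop:functions}.

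Hence $r=(d,\dots,d,d+s)$ for some $d,s\geq 0$. Suppose that $d\geq1$. By Lemma \ref{lem:reduce}(a) we can assume that $d=1$, and we apply Lemma \ref{lem:reduce}(b) with $p'=2$.
\begin{itemize}
\item If $s=0$ or $k\geq4$, then $n'=2$ contradicts Proposition \ref{prop:plane}.
\item If $k=3$ and $s=1$, then $n'=3$ contradicts Proposition \ref{prop:d5}.
\item If $k=3$ and $s\geq2$, then $n'=3$ shows that $\ol{\Sigma^{2,2}}\subset J^2(3,2)$ is normal. This contradicts Proposition \ref{prop:families}(3).
\end{itemize}
Therefore $d=0$.
\end{proof}

\section{Application to Morin singularities}

The Morin locus $A_k$ corresponds to the symbol $(i,1,\dots,1)$ of length $k$, where $i=\max(1,n-p+1)$. Theorem \ref{thm:normal} gives the following complete answer to the question on rational singularities considered in \cite{Kol}.

\begin{corollary}
The variety $\ol{A_k}\subset J^k(n,p)$ has rational singularities if and only if one of the following holds:
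\begin{enumerate}
\item $k=1$ or $n=1$;
\item $k=2$, and $p=1$ or $n=2$ or $0\leq n-p\leq2$.
\end{enumerate}
In all other cases it is not normal. In particular, it is then not a quotient of a smooth affine variety by a reductive group.
\end{corollary}

\begin{thebibliography}{FNS98}

\bibitem[Boa67]{Boa} J.~M. Boardman, \emph{Singularities of differentiable maps}, Publ. Math. IH\'ES \textbf{33} (1967), 21--57.

\bibitem[FNS98]{FNS} T.~Fukui, J.~J. Nu\~no Ballesteros and M.~J. Saia, \emph{On the number of singularities in generic deformations of map germs}, J. London Math. Soc. (2) \textbf{58} (1998), 141--152.

\bibitem[FW00]{FW1} T.~Fukui and J.~Weyman, \emph{Cohen--Macaulay properties of Thom--Boardman strata I: Morin's ideal}, Proc. London Math. Soc. (3) \textbf{80} (2000), 257--303.

\bibitem[FW03]{FW2} T.~Fukui and J.~Weyman, \emph{Cohen--Macaulay properties of Thom--Boardman strata II: the defining ideals of $\Sigma^{i,j}$}, Proc. London Math. Soc. (3) \textbf{87} (2003), 137--163.

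\bibitem[Har62]{Har} R.~Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem[Kem76]{Kem} G.~R. Kempf, \emph{On the collapsing of homogeneous bundles}, Invent. Math. \textbf{37} (1976), 229--239.

\bibitem[Kle74]{Kle} S.~L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem[Kol17]{Kol} N.~Kolokolnikova, \emph{On the rationality of the singularities of the $A_2$-loci}, arXiv:1712.03558.

\bibitem[L\H{o}r23]{Lor} A.~C. L\H{o}rincz, \emph{On the collapsing of homogeneous bundles in arbitrary characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{56} (2023).

\bibitem[Mat73]{Mat} J.~N. Mather, \emph{On Thom--Boardman singularities}, in: Dynamical Systems (Salvador, 1971), Academic Press, 1973, 233--248.

\bibitem[RS18]{RS} R.~Rim\'anyi and A.~Szenes, \emph{Residues, Grothendieck polynomials and $K$-theoretic Thom polynomials}, arXiv:1811.02055.

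\bibitem[Ron72]{Ron} F.~Ronga, \emph{Le calcul des classes duales aux singularit\'es de Boardman d'ordre deux}, Comment. Math. Helv. \textbf{47} (1972), 15--35.

\bibitem[Wey03]{Wey} J.~Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge Tracts in Mathematics 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
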